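\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Gumbel limit for the maximal\\
standardized increment of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k$ be a random walk with centered, light-tailed steps of variance one,
and let $\M_n$ be the largest of the ratios $(S_j-S_i)/\sqrt{j-i}$,
$0\le i<j\le n$. Kabluchko and Wang showed that $\M_n^2$, suitably centered, has
a Gumbel limit in two regimes, called superlogarithmic and logarithmic. They
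treated each regime by the double sum method. We give one short argument for
both, which also yields the contribution of each range of lengths and tightness
in the lattice case. We count the intervals that beat all their neighbors. Such
intervals cannot overlap, so there is no double sum to estimate, and their
intensity is found by a single change of measure. We also correct the closed
form of the superlogarithmic constant and cover a degenerate logarithmic case
that requires a different centering.
\end{abstract}

\section{Introduction and statement of results}
\subsection{Introduction}
To search a noisy record for a stretch with raised mean, when neither its
position nor its duration is known, one standardizes the sum over each stretch
and reports the largest value. Calibrating this test requires the law of that
value under pure noise. Let therefore $X_1,X_2,\ldots$ be i.i.d.\ with mean $0$
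and variance $1$, let $S_k$ be their partial sums, and put
\[
\M_n(h_1,h_2)=\max_{\substack{0\le i<j\le n\\ h_1\le j-i\le h_2}}
\frac{S_j-S_i}{\sqrt{j-i}},\qquad \M_n=\M_n(1,n).
\]
Our standing assumption is that, for some $\sigma_0>0$, the function
$\varphi(t)=\log\E e^{tX_1}$ is finite on $[-\sigma_0,\infty)$. Write
\[
\psi(t)=\frac{2\varphi(t)}{t^2},\qquad m_*=\sup_{t>0}\psi(t)\ge1,\qquad
I(s)=\sup_{t\ge0}\,(st-\varphi(t)).
\]

By a theorem of Shao~\cite{shao}, $\M_n^2\sim2m_*\log n$ almost surely. For
Gaussian steps the limit law is due to Siegmund and Venkatraman~\cite{SV}; see
also~\cite{K07}. Kabluchko and Wang~\cite{KW} found the limit law when the
supremum of $\psi$ is approached only at $0$ (the \emph{superlogarithmic} case)
or only at one point $t_*>0$ (the \emph{logarithmic} case). In each case they
compute exceedance probabilities over small squares of intervals, bound the
probability of two simultaneous exceedances, and let the squares grow. Ying and
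Zhou~\cite{YZ} follow the same scheme for empirical distributions.

We prove these two theorems by a common argument. It needs no estimate for
overlapping exceedances, no invariance principle and no Brownian Pickands
constant. The results we quote are classical and are stated in
Section~\ref{sec:tools}. Theorem numbers from~\cite{KW} refer to its arXiv
version.

\subsection{The superlogarithmic case}
Suppose that
\begin{equation}\label{eq:super}
\sup_{t\ge\eps}\psi(t)<1\quad\text{for every }\eps>0.
\end{equation}
Then $\varphi(t)=t^2/2-\kappa t^q+o(t^q)$ at $0$, with $\kappa>0$ and an integer
$q\ge3$. Set
\[
p=\frac q{q-2},\qquad
\Lambda(a)=\frac1{2\sqrt\pi\,a^2}\exp\{-\kappa2^{q/2}a^{-(q-2)/2}\}.
\]
The following statement combines Theorems 1.1 and 1.2 of~\cite{KW}.

\begin{theorem}\label{thm:super}
Assume~\eqref{eq:super}. Let $0\le A_1<A_2\le\infty$ and $h_i=A_i\log^pn$. For
every $\tau\in\R$,
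\[
\lim_{n\to\infty}\P\Big[\tfrac12\M_n^2(h_1,h_2)\le
\log(n\log^{\frac32-p}n)+\tau\Big]
=\exp\Big\{-e^{-\tau}\int_{A_1}^{A_2}\Lambda(a)\,da\Big\}.
\]
The choice $A_1=0$, $A_2=\infty$ gives the limit law of $\M_n$, with the
constant
\begin{equation}\label{eq:const}
\int_0^\infty\Lambda(a)\,da
=\frac1{4\sqrt\pi}\,\Gamma\Big(\frac q{q-2}\Big)(2\kappa)^{-\frac2{q-2}}.
\end{equation}
\end{theorem}

\subsection{The logarithmic case}
Suppose instead that there is $t_*>0$ with
\begin{equation}\label{eq:log}
\psi(t_*)=m_*>1,\qquad
\sup_{t>0,\ |t-t_*|>\eps}\psi(t)<m_*\quad\text{for every }\eps>0.
\end{equation}
Put $s_*=\varphi'(t_*)$, $\sigma_*^2=\varphi''(t_*)$, $d_*=1/\varphi(t_*)$ and
\[
\beta_*^2=\frac{s_*^4}{8m_*}\Big(\frac1{\sigma_*^2}-\frac1{m_*}\Big),\qquad
H_*=\lim_{B\to\infty}\frac1B\,\E\max_{0\le k\le B}e^{t_*S_k-k\varphi(t_*)}.
\]
Lemma~\ref{lem:ladder} shows that $H_*$ exists and lies in $(0,1)$. We check in
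Section~\ref{subsec:ind} that, for some $b>0$ and some even $r\ge2$,
\begin{equation}\label{eq:Delta}
\Delta(s):=\frac{I(s)}{s^2}-\frac1{2m_*}\sim b(s-s_*)^r,\qquad s\to s_*.
\end{equation}
Define
\[
\gamma=2m_*b\Big(\frac{s_*}{2d_*}\Big)^r,\qquad
\Theta(a)=\frac{\sqrt{m_*}\,H_*^2}{2\sqrt\pi\,\sigma_*}\,e^{-\gamma a^r}.
\]
If $\beta_*>0$, then $r=2$ and $\gamma=\beta_*^2/2$, and the next two statements
are Theorems 1.3--1.5 of~\cite{KW}.

\begin{theorem}\label{thm:log}
Assume~\eqref{eq:log} and let $X_1$ be non-lattice. Let
$-\infty\le A_1<A_2\le\infty$ and $h_i=d_*\log n+A_i\log^{1-1/r}n$. For every
$\tau\in\R$,
\[
\lim_{n\to\infty}\P\Big[\tfrac12\M_n^2(h_1,h_2)\le
m_*\big(\log(n\log^{\frac12-\frac1r}n)+\tau\big)\Big]
=\exp\Big\{-e^{-\tau}\int_{A_1}^{A_2}\Theta(a)\,da\Big\}.
\]
In particular, if $\beta_*>0$, then
\[
\lim_{n\to\infty}\P\big[\tfrac12\M_n^2\le m_*(\log n+\tau)\big]
=\exp\Big\{-\frac{\sqrt{m_*}\,H_*^2}{\sqrt2\,\beta_*\sigma_*}\,e^{-\tau}\Big\}.
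\]
\end{theorem}

\begin{theorem}\label{thm:tight}
Under~\eqref{eq:log}, the sequence
$\M_n^2-2m_*\log(n\log^{\frac12-\frac1r}n)$ is tight, whether or not $X_1$ is
lattice.
\end{theorem}

\subsection{Remarks}
\subsubsection{Two corrections}
The superlogarithmic constant is $\int_0^\infty\Lambda(a)\,da$ in~\cite{KW} as
well, but there it is evaluated as $\pi^{-1/2}\Gamma(p)(2\kappa)^{2/(q-2)}$. The
correct value is~\eqref{eq:const}. Secondly, \cite{KW} asserts that $\beta_*^2$
is always positive, because it is a multiple of a second derivative at a
minimum. This gives only $\beta_*^2\ge0$, and Section~\ref{subsec:example}
exhibits a law with $\beta_*=0$. That is why we allow $r>2$, which costs nothing
in the proof.

\subsubsection{Related methods}
Our ingredients have a history. Fang, Li and Siegmund~\cite{FLS} decompose
according to the position of the maximum for Gaussian scans, an idea they trace
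to Zhang and Liu. Fang and Siegmund~\cite{FS} study fixed windows and
unstandardized increments. They use declumping, the Chen--Stein method, the
approximation of conditioned steps by tilted ones, and ladder series. These two
papers are the closest to ours in method. For changes of measure and saddlepoint
methods for scans, see also~\cite{SY,CL}. Lemma~\ref{lem:ladder} is a variant of
standard facts from sequential analysis~\cite{siegmund}, and the dyadic covering
in Lemma~\ref{lem:long} is taken from~\cite{KW}. What we add is
Lemma~\ref{lem:loc}, which removes all distant competitors of an interval by one
deterministic inequality. Its error is so small that it still applies in the
superlogarithmic case, where the ladder probabilities tend to zero.

\section{Notation and strategy of the proof}\label{sec:notation}
In the superlogarithmic case put $t_*=s_*=0$, $\sigma_*=1$, $r=q-2$, $b=\kappa$
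and $\alpha=\frac32-p$. In the logarithmic case put $\alpha=\frac12-\frac1r$.
Fix $\tau\in\R$ and define $u>0$ and $L$ by
\[
u^2=2m_*(\log n+\alpha\log\log n+\tau),\qquad L=u^8.
\]
Throughout, $n$ is large, and $C$ denotes positive constants depending only on
$\tau$ and the law of $X_1$. A quantity is \emph{negligible} if it is
$O(u^{-k})$ for every $k$. Under $\P_t$ the steps are i.i.d.\ with law
$e^{ty-\varphi(t)}\P[X_1\in dy]$, which has mean $\varphi'(t)$ and variance
$\varphi''(t)$.

Extend the sequence $(X_k)$ to $k\in\Z$. An \emph{interval} is a finite nonempty
set $K$ of consecutive integers, and $K^h$ is the set of integers within
distance $h$ of $K$. Let
\[
S_K=\sum_{k\in K}X_k,\qquad F(K)=S_K-u\sqrt{|K|}.
\]
We call $K$ an \emph{exceedance} if $F(K)>0$. The \emph{best} interval in a
finite family is the one with the largest $F$, ties being broken by the
lexicographic order of the endpoints. A \emph{peak} is an exceedance $K$ with
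$|K|\le L$ which is the best subinterval of $K^L$. If two peaks meet, each
competes with the other. Hence
\begin{equation}\label{eq:disjoint}
\text{distinct peaks are disjoint.}
\end{equation}
Let $P_l$ and $Q_l$ be the probabilities that a given interval of length $l$ is
an exceedance and a peak, respectively. The proof has three steps.

\medskip\noindent\textsc{Step 1.}
Up to a negligible error, an exceedance is a peak if and only if it cannot be
improved by moving an endpoint a short way inwards or outwards. This is a
condition on four asymptotically independent random walks, and it determines
$Q_l/P_l$ (Proposition~\ref{prop:local}).

\medskip\noindent\textsc{Step 2.}
By~\eqref{eq:disjoint}, the number of peaks is approximately Poisson. Thus
$\P[\M_n\le u]$ is close to $\exp\{-n\sum_lQ_l\}$
(Proposition~\ref{prop:global}).

\medskip\noindent\textsc{Step 3.}
The sum $n\sum_lQ_l$ is a Riemann sum for the integral of $e^{-\tau}\Lambda$ or
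$e^{-\tau}\Theta$ (Sections~\ref{sec:super} and~\ref{sec:log}).

\medskip
We may work with the event $\M_n(h_1,h_2)\le u$ instead of its squared version,
since $\P[\M_n(h_1,h_2)<-u]\le u^{-2}$ by Chebyshev's inequality for a single
interval.

\section{Results on large deviations and other classical tools}\label{sec:tools}
Besides the Berry--Esseen theorem and Doob's $L^2$ inequality, we quote three
results. The first is due to Cram\'er and Petrov for
$t_0=0$~\cite[Ch.~VIII]{petrovbook}, and to Bahadur and Ranga Rao~\cite{BR} and
Petrov~\cite[Thms.~1 and~6]{petrov} for $t_0>0$.

\begin{theorem}\label{thm:ld}
Let $k\to\infty$ and $t=t_k\to t_0\in[0,\infty)$ with $t\sqrt k\to\infty$, and
put $s=\varphi'(t)$. If $t_0=0$ or $X_1$ is non-lattice, then
\begin{equation}\label{eq:ld}
\P[S_k>ks]\sim\frac{e^{-kI(s)}}{t\sqrt{2\pi k\varphi''(t_0)}}.
\end{equation}
If $t_0>0$, $X_1$ has maximal span $\omega$, and $ks$ lies in the lattice
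carrying $S_k$, then $\P[S_k\ge ks]$ is asymptotic to the right-hand side
multiplied by $t_0\omega/(1-e^{-t_0\omega})$.
\end{theorem}

\begin{theorem}[Sparre Andersen; see {\cite[XII.7]{feller}}]\label{thm:sa}
Let $(V_k)$ be a random walk started at $0$, and let $A$ be $(-\infty,0]$ or
$(0,\infty)$. Then
\[
\P[V_k\in A\ \forall k\ge1]=\exp\Big\{-\sum_{k\ge1}\frac1k\P[V_k\notin A]\Big\}.
\]
\end{theorem}

\begin{theorem}[Chen--Stein bound; see {\cite[Thm.~1]{AGG}}]\label{thm:cs}
Let $N=\sum_i\chi_i$ be a finite sum of indicators. Suppose that each $i$ has a
neighborhood $B_i\ni i$ such that $\chi_i$ is independent of
$(\chi_j)_{j\notin B_i}$. Then
\[
\big|\P[N=0]-e^{-\E N}\big|\le\sum_i\sum_{j\in B_i}\E\chi_i\,\E\chi_j
+\sum_i\sum_{j\in B_i\setminus\{i\}}\E[\chi_i\chi_j].
\]
\end{theorem}

We also need a crude bound. Let $\xi$ be the centered sum of $k$ independent
steps, each tilted by some parameter in $[0,t_*+1]$, and let
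$\delta=\sigma_0/2$. Since $\varphi''$ is bounded on $[-\delta,t_*+1+\delta]$,
Taylor's formula gives $\E e^{\pm\delta\xi/\sqrt k}\le C$. Therefore
\begin{equation}\label{eq:crude}
\P[\,|\xi|\ge x\sqrt k\,]\le Ce^{-\delta x},\qquad x\ge0.
\end{equation}

\section{The argument common to both cases}\label{sec:common}
Until Section~\ref{subsec:lattice} we assume that $X_1$ is non-lattice in the
logarithmic case.

\subsection{Individual probability}\label{subsec:ind}
Near $s_*$, the derivative $I'$ is the inverse function of $\varphi'$. In the
superlogarithmic case this gives $I'(s)=s+q\kappa s^{q-1}+o(s^{q-1})$,
so~\eqref{eq:Delta} holds with $r=q-2$ and $b=\kappa$. In the logarithmic case,
$\psi'(t_*)=0$ gives
\begin{equation}\label{eq:dual}
s_*=m_*t_*,\qquad I(s_*)=\varphi(t_*)=s_*t_*/2,
\end{equation}
and these identities are trivially true in the superlogarithmic case. Testing
$t=s/m_*$ in the definition of $I$, we find
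\[
\Delta(s)\ge\frac{m_*-\psi(s/m_*)}{2m_*^2}.
\]
So in both cases $\Delta$ has a positive lower bound outside each neighborhood
of $s_*$. In the logarithmic case $\Delta$ is therefore nonnegative and analytic
near its isolated zero $s_*$, which proves~\eqref{eq:Delta}. From
$I''(s_*)=\sigma_*^{-2}$ we get
$\Delta''(s_*)=s_*^{-2}(\sigma_*^{-2}-m_*^{-1})$. As $d_*=2m_*/s_*^2$, it
follows that $r=2$ and $\gamma=\beta_*^2/2$ when $\beta_*>0$.

Given a length $l$, we always write $s=u/\sqrt l$. Chernoff's bound and
$\alpha\ge-3/2$ give
\begin{equation}\label{eq:chernoff}
P_l\le e^{-lI(s)}=\frac{e^{-\tau}}{n\log^\alpha n}\,e^{-u^2\Delta(s)}
\le\frac{Cu^3}n.
\end{equation}
Call $l$ \emph{relevant} if $l\le L$ and $|s-s_*|\le1/\log u$. Since
$\Delta(s)\ge C^{-1}\min(1,|s-s_*|^r)$,
\begin{equation}\label{eq:irrelevant}
n\sum_{l\le L,\ l\text{ not relevant}}P_l\longrightarrow0.
\end{equation}
For relevant $l$ put $t=I'(s)$, so that $\varphi'(t)=s$ and $t\sim s/m_*$.
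Theorem~\ref{thm:ld} yields
\begin{equation}\label{eq:ind}
P_l\sim\frac{m_*e^{-lI(s)}}{\sqrt{2\pi}\,\sigma_*u}
\sim\frac{\sqrt{m_*}}{2\sqrt\pi\,\sigma_*}\cdot
\frac{e^{-\tau}}{n\log^{\alpha+1/2}n}\,e^{-u^2\Delta(s)}.
\end{equation}
This holds along every sequence of relevant lengths, and hence uniformly. All
estimates below are uniform in the same sense.

\subsection{Localization}
Let $K$ be an interval of relevant length $l$, and set
\[
x=u^{1/5},\qquad w=\lfloor lu^{-3/2}\rfloor.
\]
Let $\P_K$ be the measure which tilts the steps in $K$ by $t$ and leaves the
others unchanged. Under $\P_K$ the sums $\xi_J=S_J-s|J\cap K|$ are centered.
Consider the event
\[
G_K=\big\{|\xi_J|\le x\sqrt{|J|}\text{ for all intervals }J\subset K^{2L}\big\}.
\]
By~\eqref{eq:crude}, the probability $\P_K[G_K^c]\le CL^2e^{-\delta x}$ is
negligible. Since $d\P/d\P_K=e^{-lI(s)-tF(K)}$,
\begin{equation}\label{eq:bad}
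\P[F(K)>0,\ G_K^c]\le e^{-lI(s)}\,\P_K[G_K^c].
\end{equation}

\begin{lemma}\label{lem:loc}
Suppose that $G_K$ occurs. If an interval $J\subset K^{2L}$ satisfies
$F(J)\ge F(K)>0$, then $|J\triangle K|\le w$.
\end{lemma}
\begin{proof}
Write $j=|J|$, $k=|J\cap K|$ and $d=|J\triangle K|=j+l-2k$. Then
\[
F(J)=\xi_J-s(\sqrt{jl}-k),\qquad F(K)=\xi_K.
\]
We have $\xi_J\le x\sqrt j\le\frac12s\sqrt{jl}$, so $F(J)>0$ forces
$\sqrt{jl}<2k$. As $jl-k^2=kd+(j-k)(l-k)\ge kd$, this gives
\[
\sqrt{jl}-k=\frac{jl-k^2}{\sqrt{jl}+k}\ge\frac d3.
\]
Since $k>0$, the sets $J\setminus K$ and $K\setminus J$ together consist of at
most two intervals. Hence
\[
0\le F(J)-F(K)\le2x\sqrt d-sd/3.
\]
Thus $d\le36x^2/s^2=36\,lu^{-8/5}\le lu^{-3/2}$.
\end{proof}

\subsection{Ladder probabilities}
Let $H(s)=s^2/2$ in the superlogarithmic case and $H(s)=H_*$ in the logarithmic
case.

\begin{lemma}\label{lem:ladder}
In the logarithmic case the limit $H_*$ exists and lies in $(0,1)$. In both
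cases, let $0<s\to s_*$, $t=I'(s)$ and $c\sim c'\sim s/2$, where $c$ and $c'$
lie strictly on the same side of $s_*/2$. Then
\[
\Pi(c,c'):=\P[S_k\le ck\ \forall k\ge1]\;\P_t[S_k>c'k\ \forall k\ge1]\sim H(s).
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sa} and~\eqref{eq:crude},
\begin{equation}\label{eq:rho}
-\log\Pi(c,c')=\sum_{k\ge1}\frac{\rho_k}k,\qquad
\rho_k:=\P[S_k>ck]+\P_t[S_k\le c'k]\le Ce^{-\delta s\sqrt k/3}.
\end{equation}
Fix $k$. The law of $S_k$ under $\P_t$ converges in total variation to its law
under $\P_{t_*}$. Moreover, $\P$ and $\P_{t_*}$ give the same mass to
$\{S_k=ks_*/2\}$, because by~\eqref{eq:dual} the likelihood ratio equals $1$
there. So, from whichever side $c$ and $c'$ approach $s_*/2$,
\[
\rho_k\to\rho_k^*:=\P[S_k>ks_*/2]+\P_{t_*}[S_k\le ks_*/2].
\]

\emph{Logarithmic case.} Let $W_k=t_*S_k-k\varphi(t_*)=t_*(S_k-ks_*/2)$ and
\[
a_j=\P_{t_*}[W_1,\ldots,W_j>0],\qquad b_j=\P[W_1,\ldots,W_j\le0].
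\]
These sequences decrease to limits $a_\infty$ and $b_\infty$. Dominated
convergence in~\eqref{eq:rho} gives
$\Pi(c,c')\to\exp\{-\sum_k\rho_k^*/k\}=a_\infty b_\infty$. This number lies in
$(0,1)$, since the series converges and $\rho_1^*>0$. Now split according to the
first time $j$ at which $W_0,\ldots,W_B$ is maximal, and reverse the first $j$
steps. This gives
\[
\E\max_{0\le k\le B}e^{W_k}
=\sum_{j=0}^B\E[e^{W_j};\,W_1,\ldots,W_j>0]\;b_{B-j}=\sum_{j=0}^Ba_jb_{B-j}.
\]
Dividing by $B$, we obtain $H_*=a_\infty b_\infty$.

\emph{Superlogarithmic case.} Here $\rho_k^*=1$. Let $Z$ be standard normal and
$\tilde c=(s-c')/\sqrt{\varphi''(t)}\sim s/2$. The difference
$\rho_k-\P[Z>c\sqrt k]-\P[Z>\tilde c\sqrt k]$ tends to $0$ for each $k$, and it
is uniformly $O(k^{-1/2})$ by the Berry--Esseen theorem. By dominated
convergence we may replace $\rho_k$ in the series~\eqref{eq:rho} by these two
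Gaussian terms, with a total error $o(1)$. Let $\gamma_E$ be Euler's constant.
Since $\E\log Z^2=-\gamma_E-\log2$, we have, as $c\downarrow0$,
\[
\sum_{k\ge1}\frac{\P[Z>c\sqrt k]}k=\frac12\,\E\sum_{k<Z^2/c^2}\frac1k
=\frac12\Big(\E\log\frac{Z^2}{c^2}+\gamma_E\Big)+o(1)=-\log(\sqrt2\,c)+o(1).
\]
(The error in the harmonic sum is dominated by $2+|\log Z^2|$.) The same holds
for $\tilde c$, so $\Pi(c,c')\sim2c\tilde c\sim s^2/2$.
\end{proof}

\subsection{Local probability}
\begin{proposition}\label{prop:local}
Let $l$ be relevant. In the logarithmic case assume also that
$|l-u^2/s_*^2|>w$. Then $Q_l\sim H(s)^2P_l$.
\end{proposition}
\begin{proof}
Fix $K$ of length $l$ and let $E=\{F(K)>0\}$. Let $D(c,c')$ be the following
event: at both ends of $K$ and for all $1\le k\le w$, the $k$ steps just outside
$K$ have sum at most $ck$, and the $k$ steps just inside $K$ have sum greater
than $c'k$. With $c_\pm=u/(2\sqrt{l\mp w})$, we claim that
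\begin{equation}\label{eq:sandwich}
E\cap G_K\cap D(c_-,c_+)\subset\{K\text{ is a peak}\}\subset E\cap D(c_+,c_-).
\end{equation}
Indeed, let $J$ be an interval with $1\le|J\triangle K|\le w$. By the mean value
theorem there is $c\in(c_-,c_+)$ such that
\[
F(J)-F(K)=\big(S_{J\setminus K}-c|J\setminus K|\big)
-\big(S_{K\setminus J}-c|K\setminus J|\big).
\]
On $D(c_-,c_+)$ this is negative, and Lemma~\ref{lem:loc} excludes all other
competitors. This proves the first inclusion. For a peak the difference is
nonpositive, and moving one endpoint at a time proves the second.

Let $(c,c')$ be either of the pairs in~\eqref{eq:sandwich}. The event
$D=D(c,c')$ depends on $4w$ steps, and we condition on them. Let $Y$ be the sum
of the $2w$ of these steps that lie in $K$, and put $z=Y-2ws$ and $k=l-2w$. Then
$E$ says that the other $k$ steps in $K$ have sum greater than $ks-z$. On the
event $G'=\{|z|\le2x\sqrt w\}$, which contains $G_K$, we have $z=o(\sqrt l)$.
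Hence $s-z/k\sim s$ and
\[
kI(s-z/k)=kI(s)-tz+O(z^2/k)=lI(s)-tY+2w\varphi(t)+o(1).
\]
By Theorem~\ref{thm:ld}, the conditional probability of $E$ is therefore
\begin{equation}\label{eq:cond}
(1+o(1))\,P_l\,e^{tY-2w\varphi(t)},\qquad\text{uniformly on }G'.
\end{equation}
The exponential factor is the density of $\P_K$ with respect to $\P$ on the $4w$
steps, so
\[
\P[E\cap D\cap G']/P_l=(1+o(1))\,\P_K[D\cap G'].
\]
By~\eqref{eq:ind} and~\eqref{eq:bad}, deleting $G'$ or replacing it by $G_K$
changes either side by a negligible amount.

Under $\P_K$ the four walks in the definition of $D$ are independent.
By~\eqref{eq:rho},
\[
0\le\P_K[D]-\Pi(c,c')^2\le2\sum_{j>w}\rho_j\le Cs^{-2}e^{-\delta s\sqrt w/6}.
\]
This is negligible, because $s\ge u^{-3}$ and $s\sqrt w\sim u^{1/4}$. Our
assumption on $l$ puts $c_-$ and $c_+$ strictly on the same side of $s_*/2$, so
$\Pi(c,c')\sim H(s)$ by Lemma~\ref{lem:ladder}. Finally, $H(s)\ge u^{-6}/2$, so
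negligible errors are $o(H(s)^2)$. Both outer events in~\eqref{eq:sandwich} thus
have probability $(1+o(1))H(s)^2P_l$.
\end{proof}

\subsection{Long intervals}
\begin{lemma}\label{lem:long}
We have $\P[\M_n(L,n)>u]\to0$.
\end{lemma}
\begin{proof}
Let $h\ge L$ and $\nu=\lceil h/u^2\rceil$. Every subinterval of $[1,n]$ with
length in $[h,2h]$ arises from a \emph{core} $\{i+1,\ldots,j\}$, where
$i,j\in\nu\Z$, by adding fewer than $\nu$ points at each end. At most
$(n/\nu)(2h/\nu)\le2nu^4/h$ cores occur, and their lengths are at least $h/2$.

Take a core of length $l$ and put $\theta=u/\sqrt l$. Then
$l\varphi(\theta)=u^2/2+O(1)$ and $\nu\varphi(\theta)=O(1)$. Doob's inequality
for the submartingale $e^{\theta S_k/2}$ gives
$\E\max_{0\le k\le\nu}e^{\theta S_k}\le4e^{\nu\varphi(\theta)}$. By independence
and Markov's inequality, the probability that some extension of the core has sum
greater than $u\sqrt l$ is at most
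\[
16\,e^{(l+2\nu)\varphi(\theta)-u^2}\le Ce^{-u^2/2}\le Cu^3/n.
\]
Summing over the cores and over $h=L,2L,4L,\ldots$ gives the bound
$Cu^7/L\to0$.
\end{proof}

\subsection{Global probability}
Put $\eta=u^{-3/2}$ and $\lambda(h_1,h_2)=n\sum_{h_1\le l\le h_2}Q_l$, where
$Q_l=0$ unless $1\le l\le L$.

\begin{proposition}\label{prop:global}
For any $h_1<h_2$, possibly infinite and depending on $n$,
\[
e^{-\lambda((1-\eta)h_1,(1+\eta)h_2)}-o(1)\le\P[\M_n(h_1,h_2)\le u]
\le e^{-\lambda(h_1,h_2)}+o(1).
\]
\end{proposition}
\begin{proof}
Let $N(h_1,h_2)$ count the peaks $K\subset[1,n]$ with $h_1\le|K|\le h_2$.
By~\eqref{eq:chernoff}, its mean is $\lambda(h_1,h_2)+O(L^2u^3/n)$. Apply
Theorem~\ref{thm:cs}, declaring $J$ and $K$ neighbors if $J^L$ meets $K^L$.
There are $O(nL^3)$ pairs of neighbors. By~\eqref{eq:disjoint}, distinct
intervals can both be peaks only if they are disjoint, and then their sums are
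independent. So each pair contributes at most $2P_{|J|}P_{|K|}\le Cu^6/n^2$, and
\[
\P[N(h_1,h_2)=0]=e^{-\lambda(h_1,h_2)}+o(1).
\]
Since peaks are exceedances, the upper bound follows.

For the lower bound, note that with probability $1-o(1)$ every exceedance
$K\subset[1,n]$ has the following three properties.
\begin{itemize}
\item Its length is relevant, by Lemma~\ref{lem:long}
and~\eqref{eq:irrelevant}.
\item It satisfies $K^{2L}\subset[1,n]$, by~\eqref{eq:chernoff}, since only
$O(L^2)$ intervals of length at most $L$ violate this.
\item The event $G_K$ occurs, by~\eqref{eq:bad} and~\eqref{eq:chernoff} summed
over at most $nL$ intervals.
\end{itemize}
On this event, let $K\subset[1,n]$ be an exceedance with length in $[h_1,h_2]$,
and let $J$ be the best subinterval of $K^{2L}$. Then $J$ is an exceedance in
$[1,n]$, so $|J|\le L$. Lemma~\ref{lem:loc} gives $|J\triangle K|\le\eta|K|$,
and in particular $J^L\subset K^{2L}$. Thus $J$ is a peak, and
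$N((1-\eta)h_1,(1+\eta)h_2)\ge1$.
\end{proof}

\section{Proof in the superlogarithmic case}\label{sec:super}
Let $v=\log^pn$. For relevant $l$ we have $H(s)\sim l^{-1}\log n$ and
$u^2\Delta(s)\sim\kappa2^{q/2}(v/l)^{(q-2)/2}$. Proposition~\ref{prop:local}
and~\eqref{eq:ind} give, uniformly,
\[
nvQ_l\sim\frac{e^{-\tau}}{2\sqrt\pi}\Big(\frac vl\Big)^2
\exp\Big\{-(1+o(1))\,\kappa2^{q/2}\Big(\frac vl\Big)^{(q-2)/2}\Big\}.
\]
For $a>0$ let $l=\lceil av\rceil$. Put $g_n(a)=nvQ_l$ if $l$ is relevant, and
$g_n(a)=0$ otherwise. Then $g_n(a)\le C\min(1,a^{-2})$. For fixed $a$ the length
$l$ is eventually relevant, because $1<p\le3$, and so
$g_n(a)\to e^{-\tau}\Lambda(a)$. By~\eqref{eq:irrelevant} and dominated
convergence, both values of $\lambda$ in Proposition~\ref{prop:global} tend to
$e^{-\tau}\int_{A_1}^{A_2}\Lambda(a)\,da$. Finally, the substitution $y=1/a$
gives
\[
\int_0^\infty\Lambda(a)\,da
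=\frac1{2\sqrt\pi}\int_0^\infty e^{-\kappa2^{q/2}y^{(q-2)/2}}dy
=\frac{\Gamma(p)}{2\sqrt\pi}\,(\kappa2^{q/2})^{-\frac2{q-2}},
\]
which is~\eqref{eq:const}. This proves Theorem~\ref{thm:super}.\qed

\section{Proof in the logarithmic case}\label{sec:log}
\subsection{Proof of Theorem~\ref{thm:log}}
Let $v=\log^{1-1/r}n$ and $l_*=u^2/s_*^2=d_*\log n+o(v)$. For relevant $l$ we
have $s-s_*=-(1+o(1))\,s_*(l-l_*)/(2l_*)$. So~\eqref{eq:Delta}
and~\eqref{eq:ind} give, uniformly,
\[
nvP_l\sim\frac{\sqrt{m_*}\,e^{-\tau}}{2\sqrt\pi\,\sigma_*}
\exp\Big\{-(1+o(1))\,\gamma\Big(\frac{l-l_*}v\Big)^r\Big\}.
\]
For $a\in\R$ let $l=\lceil l_*+av\rceil$. Put $g_n(a)=nvQ_l$ if $l$ is a
relevant length, and $g_n(a)=0$ otherwise. From $Q_l\le P_l$ we get
$g_n(a)\le Ce^{-|a|}$. Since $\eta l_*=O(\log^{1/4}n)=o(v)$,
Proposition~\ref{prop:local} applies for every fixed $a\ne0$ and shows that
$g_n(a)\to e^{-\tau}\Theta(a)$. For the same reason,
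$((1\pm\eta)h_i-l_*)/v\to A_i$. By~\eqref{eq:irrelevant} and dominated
convergence, both values of $\lambda$ in Proposition~\ref{prop:global} tend to
$e^{-\tau}\int_{A_1}^{A_2}\Theta(a)\,da$. For $r=2$ the integral over $\R$ is
Gaussian, which gives the last assertion.\qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{subsec:lattice}
Only the lattice case remains. Apply the second part of Theorem~\ref{thm:ld} at
the first lattice point above $ks$. It shows that the ratio of the two sides
of~\eqref{eq:ld} has all its limit points in $[e^{-t_*\omega},e^{t_*\omega}]$.
We used Theorem~\ref{thm:ld} only for~\eqref{eq:ind} and~\eqref{eq:cond}. These
relations, and hence Proposition~\ref{prop:local}, now hold up to factors whose
limit points lie between positive constants independent of $\tau$.
Proposition~\ref{prop:global} is unchanged. By the computation above, all limit
points of $\P[\M_n\le u]$ lie between $\exp\{-C_0e^{-\tau}\}$ and
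$\exp\{-e^{-\tau}/C_0\}$, with $C_0$ independent of $\tau$. Letting
$\tau\to\pm\infty$ proves tightness.\qed

\subsection{A degenerate maximum}\label{subsec:example}
The following example is not needed for the proofs. It shows that $\beta_*=0$ is
possible. For small $\eps>0$ let $g(t)=e^{\eps t^2}$. Let $R$ be the polynomial
of degree $6$ with leading coefficient $\eps^3/12$ such that $g-R$ vanishes to
order at least $2$ at $0$ and at least $4$ at $1$. Since
$g^{(6)}/6!\ge\eps^3/6$, the remainder formula for Hermite interpolation gives
\[
g(t)-R(t)\ge\frac{\eps^3}{12}\,t^2(t-1)^4.
\]
Also, $R(t)=1+\eps t^2+\eps^2t^4/2+\eps^3(t^6/12+\cdots)$, where the omitted
terms have lower degree and bounded coefficients. Replace each $t^k$ by the
monic Hermite polynomial $\mathrm{He}_k(y)$. The resulting polynomial is at
least $1-O(\eps)$ on $\R$. Its product with the standard normal density is
therefore a probability density, with moment generating function
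$R(t)e^{t^2/2}$ and mean $0$.

The function $2t^{-2}\log(R(t)e^{t^2/2})$ attains its maximum $1+2\eps$ on
$(0,\infty)$ only at $t=1$, where its second derivative vanishes. Its limits at
$0$ and $\infty$ are smaller. After rescaling to variance one, we obtain a law
satisfying~\eqref{eq:log} with $\psi''(t_*)=0$. Hence $\sigma_*^2=m_*$ and
$\beta_*=0$.

\begin{thebibliography}{99}
\bibitem{AGG} R.~Arratia, L.~Goldstein, L.~Gordon, Two moments suffice for
Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989),
9--25.
\bibitem{BR} R.~R.~Bahadur, R.~Ranga Rao, On deviations of the sample mean,
\emph{Ann. Math. Statist.} 31 (1960), 1015--1027.
\bibitem{CL} H.~P.~Chan, T.~L.~Lai, Saddlepoint approximations and nonlinear
boundary crossing probabilities of Markov random walks, \emph{Ann. Appl.
Probab.} 13 (2003), 395--429.
\bibitem{FLS} X.~Fang, J.~Li, D.~Siegmund, Segmentation and estimation of
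change-point models: false positive control and confidence regions,
\emph{Ann. Statist.} 48 (2020); arXiv:1608.03032.
\bibitem{FS} X.~Fang, D.~Siegmund, Poisson approximation for two scan statistics
with rates of convergence, \emph{Ann. Appl. Probab.} 26 (2016);
arXiv:1403.4692.
\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{K07} Z.~Kabluchko, Extreme-value analysis of standardized Gaussian
increments, arXiv:0706.1849.
\bibitem{KW} Z.~Kabluchko, Y.~Wang, Limiting distribution for the maximal
standardized increment of a random walk, \emph{Stochastic Process. Appl.} 124
(2014); arXiv:1211.3301.
\bibitem{petrov} V.~V.~Petrov, On the probabilities of large deviations for sums
of independent random variables, \emph{Theory Probab. Appl.} 10 (1965),
287--298.
\bibitem{petrovbook} V.~V.~Petrov, \emph{Sums of Independent Random Variables},
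Springer, 1975.
\bibitem{shao} Q.-M.~Shao, On a conjecture of R\'ev\'esz, \emph{Proc. Amer.
Math. Soc.} 123 (1995), 575--582.
\bibitem{siegmund} D.~Siegmund, \emph{Sequential Analysis: Tests and Confidence
Intervals}, Springer, 1985.
\bibitem{SV} D.~Siegmund, E.~S.~Venkatraman, Using the generalized likelihood
ratio statistic for sequential detection of a change-point, \emph{Ann.
Statist.} 23 (1995), 255--271.
\bibitem{SY} D.~Siegmund, B.~Yakir, Tail probabilities for the null distribution
of scanning statistics, \emph{Bernoulli} 6 (2000), 191--213.
\bibitem{YZ} A.~Ying, W.-X.~Zhou, On the asymptotic distribution of the scan
statistic for empirical distributions, arXiv:1910.01809.
\end{thebibliography}
\end{document}
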